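# Higher Order Analysis of Bridge Regression Without Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation of a sparse vector $\beta\in\mathbb R^p$ from $y=X\beta+w$ by $\ell_q$-regularized least squares (LQLS). The design is Gaussian, $n/p\to\delta$, and a fraction $\epsilon$ of the coefficients is nonzero. Weng, Maleki and Zheng expanded the asymptotic mean square error of optimally tuned LQLS to second order in the noise level for $1\le q\le2$. For $0\le q<1$, the corresponding statements have been replica predictions.

We prove the second-order expansion for the global minimizers in this nonconvex range. For $0<q<1$ it holds at every $\delta$ above the noiseless phase transition, in particular at every $\delta>1$, and for every signal distribution with a finite second moment. We also show that the predicted phase transition $\delta=\epsilon$ is false for every $q\in(0,1)$. In the convex range we remove the small-ball assumption and identify the second-order term of LASSO exactly.

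## 1 Introduction

### 1.1 Objective

Given responses $y=X\beta+w\in\mathbb R^n$, the bridge estimator, or LQLS, is
$$\hat\beta(\lambda,q)\in\arg\min_b\ \tfrac12\|y-Xb\|^2+\lambda\|b\|_q^q .\tag{1.1}$$
Here $\|b\|_0^0$ counts the nonzero entries, so $q=0$ is best subset selection.

Weng, Maleki and Zheng [1] compared these estimators by expanding the asymptotic mean square error (AMSE) as the noise level $\sigma_w$ tends to zero. The first term locates the phase transition, and the second separates estimators that share it. Their analysis covers $1\le q\le2$. Our objective is to carry it out for $0\le q<1$, and to remove its restrictions on the signal.

### 1.2 Limitations of the existing analysis and our solution

Let $G$ have the distribution of the nonzero coefficients. For $1<q<2$, the expansion in [1] assumes $\mathbb P(|G|\le x)=O(x)$. For $q=1$, its second term is only bounded.

For $q<1$ the obstacle is more serious. The problem is nonconvex and its proximal map is discontinuous, so the fixed point equations used in [1] are not known to describe the minimizer. Assuming that they do, [4, 5] predict a phase transition at $\delta=\epsilon$ for all $q<1$, with a second-order expansion above it. We show that the first prediction fails.

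**Informal Result 1.** For $0<q<1$, the phase transition $M_q$ satisfies $\epsilon<M_q\le1$ whenever $\mathbb P(|G|\le x)$ is bounded by a positive power of $x$. It tends to $\epsilon$ as $q\to0$. It can equal $1$, which is worse than LASSO.

Above the true transition, however, the scalar problem gives the correct second-order term.

**Informal Result 2.** If $0<q<1$, $\delta>M_q$ and $\mathbb E|G|^{2q-2}<\infty$, then for an explicit $C>0$ the optimally tuned AMSE equals
$$\frac{\epsilon\delta}{\delta-\epsilon}\sigma_w^2+(C+o(1))\,\sigma_w^{4-2q}\log^{2-q}(1/\sigma_w).$$
For arbitrary $G$, the second term is given by a one-dimensional minimization.

Our proof does not solve the nonconvex problem. We show that each coordinate of a global minimizer survives a move in which the large coefficients are refitted. This determines the minimizer outside a set of coordinates too small to affect the second term.

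### 1.3 Organization of the paper

Section 2 sets up the framework and Section 3 states the results. Sections 4 and 5 discuss related work and open questions. Section 6 proves the main theorem. The appendices contain the other proofs.

## 2 The asymptotic framework

We work with the converging sequences of [1]. As in [3], we also require the proportion of nonzero coefficients to converge.

**Definition 1.** A sequence $\{\beta(p),X(p),w(p)\}$ with $n/p\to\delta$ is *converging* if the following hold.

- The empirical distribution of $\beta$ converges, weakly and in second moment, to the law of $B$. Here $B=0$ with probability $1-\epsilon$ and $B=G$ otherwise, where $\epsilon\in(0,1)$, $\mathbb P(G=0)=0$ and $\mathbb EG^2<\infty$. Moreover, $\|\beta\|_0/p\to\epsilon$.
- The empirical distribution of $w$ converges, in the same sense, to a centered law of variance $\sigma_w^2>0$.
- The vectors $\beta,w$ are deterministic, and $X$ has independent $N(0,1/n)$ entries.

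Throughout, $Z\sim N(0,1)$ is independent of $B$ and $G$, and $F(x)=\mathbb P(|G|\le x)$. "Eventually" means almost surely for all large $p$.

For $q<1$ the mean square error is not known to converge, so we control both of its extreme limits.

**Definition 2.** $\overline{\rm AMSE}(\lambda,q,\sigma_w)$ is the smallest constant that almost surely bounds $\limsup_p\max_{\hat\beta}\|\hat\beta-\beta\|^2/p$ from above. The maximum is over the global minimizers of (1.1). $\underline{\rm AMSE}$ is defined symmetrically. For $q=0$, ties between supports are broken by a fixed ordering of the supports.

Let $\eta_q(u;\chi)=\arg\min_x\frac12(u-x)^2+\chi|x|^q$. For $0\le q<1$ we index this map by its threshold $t$. Put
$$a_q=\frac{(2-2q)^{1-q}}{(2-q)^{2-q}},\quad \chi=a_qt^{2-q},\quad \gamma=\frac{2-2q}{2-q}\,t,\quad s(x)=q\chi\,{\rm sign}(x)|x|^{q-1},$$
and write $\psi_t(u)=\eta_q(u;\chi)$ and $\varphi_t(u)=\psi_t(u)-u$.

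Comparing the local minima shows that $\psi_t(u)=0$ for $|u|\le t$. For $|u|>t$, $\psi_t(u)$ is the solution of $x+s(x)=u$ with $|x|>\gamma$. Also
$$\gamma^{2-q}=2(1-q)\chi,\qquad t=\gamma+s(\gamma)=\gamma/2+\chi\gamma^{q-1},\qquad s'(\gamma)=-q/2.\tag{2.1}$$
Consequently $|\varphi_t|\le t$, $|\varphi_t(u)|$ is nondecreasing in $t$, and
$$0\le\varphi_t'(u)\le\min\{1,\,C\varphi_t(u)^2/t^2\}\qquad(|u|>t).\tag{2.2}$$

## 3 Our main contributions

### 3.1 Optimal tuning of $\lambda$

We write ${\rm AMSE}^*$ for either $\inf_{\lambda>0}\overline{\rm AMSE}$ or $\inf_{\lambda>0}\underline{\rm AMSE}$. Every statement about ${\rm AMSE}^*$ holds for both.

The transition of LASSO is
$$M_1=\min_{\chi\ge0}\ (1-\epsilon)\mathbb E\eta_1^2(Z;\chi)+\epsilon(1+\chi^2),$$
and we denote the minimizer by $\chi_0$. For $0<q<1$ we define the transition through the noiseless problem with $\lfloor\delta p\rfloor$ rows:
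$$\Gamma_q(\delta)=\limsup_{p\to\infty}\frac1p\,\mathbb E\max_{h\in\ker X}\big(\|\beta\|_q^q-\|\beta+h\|_q^q\big),\qquad M_q=\inf\{\delta:\Gamma_q(\delta)=0\}.$$
The function $\Gamma_q$ is nonincreasing and vanishes for $\delta\ge1$. It depends on $\beta$ only through $(\epsilon,G)$. Indeed, its value is invariant under permutations of $\beta$, and replacing $\beta$ by $\beta'$ changes the maximum by at most $2\|\beta-\beta'\|_q^q$. We set $M_0=\epsilon$.

Finally, let $m=\epsilon$ for $q<1$, $m=M_1$ for $q=1$, and $m=1$ for $q>1$. Put
$$\kappa=1-m/\delta,\qquad\tau^2=\sigma_w^2/\kappa .$$

### 3.2 Analysis of AMSE

All expansions are as $\sigma_w\to0$.

#### 3.2.1 Results for $0\le q<1$

The second term is governed by the excess risk of scalar thresholding,
$$\Delta_q(\tau)=\min_{\chi\ge0}\mathbb E\big(\eta_q(B+\tau Z;\chi)-B\big)^2-\epsilon\tau^2 .$$

**Theorem 3.1.** *Let $0\le q<1$ and $\delta>M_q$. If $q=0$, suppose that $F(x)>0$ for all $x>0$. Then $\Delta_q(\tau)=o(\tau^2)$ and*
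$$ {\rm AMSE}^*=\epsilon\tau^2+\frac{\Delta_q(\tau)}{\kappa}+o\big(|\Delta_q(\tau)|+\tau^2F(2\tau)\big).\tag{3.1}$$
*In the remaining case, where $q=0$ and $F$ vanishes near zero, there are $c,C>0$ such that, for small $\sigma_w$,*
$$e^{-C/\sigma_w^2}\le{\rm AMSE}^*-\epsilon\tau^2\le e^{-c/\sigma_w^2}.$$

The first term is the error of least squares on the true support. Coefficients below the noise level contribute negatively to $\Delta_q$, so cancellation is possible. This is why $\tau^2F(2\tau)$ appears in the remainder. It is negligible in each of the following cases.

**Corollary 1.** *Let $0\le q<1$ and $\delta>M_q$. Then ${\rm AMSE}^*=\epsilon\tau^2+(1+o(1))\,\epsilon\kappa^{-1}\mathcal B_*$, where $\mathcal B_*$ is as follows.*

*(i) If $q>0$ and $\mathbb E|G|^{2q-2}<\infty$, then*
$$\mathcal B_*=q^2a_q^2\,\mathbb E|G|^{2q-2}\,\big((4-4q)\tau^2\log(1/\tau)\big)^{2-q}.$$

*(ii) If $F(x)\sim c_Gx^\ell$ with $\ell>0$, and either $q=0$ or $\ell<2-2q$, then*
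$$\mathcal B_*=c_G\ell\int_0^\infty\varphi_1(x)^2x^{\ell-1}dx\;\big(2\ell\tau^2\log(1/\tau)\big)^{1+\ell/2}.$$

*(iii) If $q>0$ and $F(x)\sim c_Gx^{2-2q}$, then (i) holds with $(2-2q)c_G\log(1/\tau)$ in place of $\mathbb E|G|^{2q-2}$.*

For example, take $G\sim N(0,1)$ and any $\delta>\epsilon$. The second term of best subset selection is then $\frac{4\epsilon}{3\sqrt\pi\,\kappa}\tau^3\log^{3/2}(1/\tau)$. All $q<1/2$ share this rate above their transitions, and $q=0$ has the smallest constant.

The next theorem shows that the range $\delta>M_q$ cannot be enlarged, except possibly at its endpoint.

**Theorem 3.2.** *Let $0\le q<1$.*

*(i) If $\delta<M_q$, there is $c>0$ such that $\overline{\rm AMSE}(\lambda,q,\sigma_w)\ge c$ for all $\lambda,\sigma_w>0$.*

*(ii) $\epsilon\le M_q\le1$, and $M_q\to\epsilon$ as $q\to0$.*

*(iii) If $q>0$ and $F(x)=O(x^\ell)$ for some $\ell>0$, then $M_q>\epsilon$.*

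*(iv) If $q>0$ and $\mathbb E|B+aZ|^q<\mathbb E|B|^q$ for some $a>0$, then $M_q=1$. This happens when $|G|=1$ and $\epsilon$ is close to $1$.*

#### 3.2.2 Results for $1\le q<2$

**Theorem 3.3.** *The following hold for every $G$ in Definition 1.*

*(i) If $1<q<2$ and $\delta>1$, then*
$${\rm AMSE}^*=\tau^2-(1+o(1))\frac{(1-\epsilon)^2(\mathbb E|Z|^q)^2}{\kappa\,\epsilon\,\mathbb E|G|^{2q-2}}\,\tau^{2q}.$$

*(ii) If $q=1$ and $\delta>M_1$, then*
$${\rm AMSE}^*=M_1\tau^2-(1+o(1))\frac{2\epsilon\tau^2}{\kappa}\int_0^\infty u\,\mathbb P(|u+Z|\le\chi_0)\,F(\tau u)\,du.$$

Part (i) is Theorem 3.1 of [1] without the assumption $F(x)=O(x)$. Part (ii) sharpens Theorems 3.3 and 3.4 of [1]. If $F(x)=\Theta(x^\ell)$, the second term has order exactly $\sigma_w^{\ell+2}$, with no iterated logarithm.

## 4 Related work

### 4.1 Other phase transition analyses and $n/p\to\delta$ results

The analysis of [1] was extended to dense signals in [2] and to other asymptotic regimes in [3], always for convex penalties.

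For $q<1$, fixed point equations were derived by the replica method in [6, 7]. Zheng et al. [4] analyzed these equations, and Huang, Zeng and Yang [5] treated correlated designs. Their second-order predictions assume that $|G|$ is bounded away from zero, and the rate in Corollary 1(i) is due to them. The constant printed in [5] has the reciprocal of our factor $a_q^2(4-4q)^{2-q}$; the other factors agree.

The results of [4] on message passing are rigorous, and we do not contradict them. What Theorem 3.2 refutes is the identification, for all $\delta>\epsilon$, of the lowest fixed point with the global minimizer. The stability of the replica symmetric solution is examined in [7, 8]. Vilucchio et al. [9] prove replica formulas for nonconvex problems under a replicon condition, which a discontinuous proximal map does not satisfy.

Bounds on noiseless $\ell_q$ thresholds appear in [10, 11]. Wang, Xu and Tang [10] found that $\ell_q$ can lose to $\ell_1$ when the amplitudes are chosen in the worst case. Theorem 3.2(iv) exhibits this phenomenon for a fixed signal distribution. Wu and Verdú [12] study the threshold $\delta=\epsilon$ for optimal decoders.

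### 4.2 Other analysis frameworks

Oracle results for concave penalties, such as [13], concern sparsity well below the sample size and do not give second-order constants.

Several of our tools adapt known ideas. The vector $u$ in Section 6.3 is a debiased estimator in the sense of [14], and (6.3) resembles the linear step of vector message passing [15]. Lemma 7 is a simple form of no-gaps delocalization [16]. Lemma 8 uses the vertex argument of discrepancy theory [17].

## 5 Discussion

We do not obtain a closed form for $M_q$ when $0<q<1$. We expect it to involve replica symmetry breaking, and recent work on perceptron free energies [19] may be relevant. We also leave open the boundary case $\delta=M_q$, and the exact exponent in the last assertion of Theorem 3.1. Our results concern global minimizers and say nothing about computing them.

## 6 Proof of Theorem 3.1

### 6.1 Roadmap of the proof

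Divide $y,\beta,w$ by $\tau$, and $\lambda$ by $\tau^{2-q}$. In this section $G$ and $F$ refer to the rescaled signal unless stated otherwise. Thus $|G|\to\infty$ in probability, and $\|w\|^2/n\to\kappa$. Write
$$\lambda=\kappa\chi,\qquad\chi=a_qt^{2-q},\qquad h=\hat\beta-\beta,\qquad{\rm MSE}=\|h\|^2/p,$$
$$\Delta_*=\Delta_q(\tau)/\tau^2,\qquad\mathcal R=|\Delta_*|+F(2).$$
We must show that the optimal MSE is $\epsilon+\Delta_*/\kappa+o(\mathcal R)$.

1. Section 6.2 studies the scalar risk.
2. Sections 6.3–6.5 determine MSE when $t\to\infty$ and $\hat\beta$ is near $\beta$.
3. Section 6.6 shows that bounded $t$ is suboptimal.
4. Section 6.7 combines these steps. The condition $\delta>M_q$ enters only there; before that we use only $\delta>\epsilon$.

We let $\tau\to0$ along a sequence, with arbitrary $t=t(\tau)>0$. For each term of the sequence, statements hold eventually and for every minimizer. The symbol $o(\cdot)$ refers to $\tau\to0$ and is uniform in large $p$. We omit errors that vanish as $p\to\infty$ for fixed $(\tau,t)$, since they are eventually smaller than any positive error term. The constants $c,C$ do not depend on $\tau$ or $p$.

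### 6.2 Preliminaries on the scalar risk

With $U=G+Z$, define
$$\Delta(t)=\mathbb E(\psi_t(B+Z)-B)^2-\epsilon,\qquad D(t)=(1-\epsilon)\mathbb E\psi_t(Z)^2+\epsilon\mathbb E\varphi_t(U)^2,$$
$$\Delta^-(t)=\epsilon\mathbb E\big[\varphi_t(U)^2-2\cdot\mathbf 1(|U|\le t)\big].$$
Then $\Delta_*=\min_t\Delta(t)$, and $D(t)\ge e^{-t^2}$ for large $t$. For large $t$, the integrand of $\Delta^-(t)$ is nondecreasing in $t$ and is at most $U^2-2$.

**Lemma 1.** *Parts (a)–(c) hold for all large $t$.*

*(a) $\epsilon\mathbb P(|U|\le t)\le2D(t)$, and $\Delta(t)\ge D(t)/2-2F(2)$.*

*(b) For $1\le a\le t$, $\ 0\le\Delta(t)-\Delta^-(t)\le CaD(t)/t+Cte^{-a^2/2}$.*

*(c) $\mathbb P\big(\big||B+Z|-t\big|\le2t^{-2}\big)\le CD(t)/t^3$.*

*(d) $\mathcal R\to0$. For each $L\ge4$ there is a choice $t\to\infty$ with*
$$D(t)\le\min\{2e^{-t^2/L},8\mathcal R\},\qquad\Delta(t)\le\Delta_*+CL^{-1/2}\mathcal R,$$
*where $C$ does not depend on $L$.*

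*Proof.* Let $g$ be the density of $U$. Since $\varphi_t$ jumps up by $\gamma$ at $\pm t$, Gaussian integration by parts gives
$$\Delta=D+2\epsilon\mathbb E[Z\varphi_t(U)]=D-2\epsilon\mathbb P(|U|\le t)+2\epsilon\gamma\big(g(t)+g(-t)\big)+2\epsilon\mathbb E[\varphi_t'(U);|U|>t].\tag{6.1}$$

The density of $|b+Z|$ is proportional to $e^{-x^2/2}\cosh(bx)$, so $\mathbb E[(b+Z)^2\mid|b+Z|\le t]$ increases with $|b|$. For large $t$ it is at least $1/2$ for all $b$, and at least $4$ for $|b|\ge2$. This and (6.1) prove (a).

Next, for $1\le a\le2t$ and $\big||x|-t\big|\le2/t$,
$$g(x)\le Ca\,\mathbb P(t-1\le|U|\le t)+e^{-a^2/2}\le CaD/t^2+e^{-a^2/2}.\tag{6.2}$$
To see this, take $x>0$ and condition on $G=b$. If $|x-b|>a$, the conditional density at $x$ is at most $e^{-a^2/2}$. Otherwise it is comparable to its values on $[t-1/a,t]$.

Now (b) follows from (6.1), (6.2) and (2.2). Part (c) follows from (6.2) with $a=2t$, together with $e^{-t^2/2}\le CD/t$.

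For (d), note that $\mathbb E\varphi_t(U)^2\to0$ uniformly for bounded $t$. So $\Delta(t)-(1-\epsilon)\mathbb E\psi_t(Z)^2\to0$ uniformly there. Hence $\limsup\Delta_*\le0$, and a minimizer $t_*$ tends to infinity. By (a), $\mathcal R\to0$ and $D_*:=D(t_*)\le4\mathcal R$.

Take $t=\min\{t_*,\sqrt{L\log(1/D_*)}\}$. If $t=t_*$, we are done. Otherwise $D(t)\le D_*+Cte^{-t^2/2}\le2D_*$. Part (b) with $a=2t/\sqrt L$ then gives
$$\Delta(t)\le\Delta^-(t_*)+CL^{-1/2}D_*\le\Delta_*+CL^{-1/2}D_*.\qquad\square$$

### 6.3 Rewriting the optimality conditions

Let $S={\rm supp}(\beta)$, $k=|S|$ and $N=S^c$. Put $A=X_S$, $Y=X_N$, $\Sigma=(A^TA)^{-1}$, $A^+=\Sigma A^T$ and $P=I-AA^+$. Let $J$ be the coordinate projection onto $S$. Define
$$u=\hat\beta+X^T(y-X\hat\beta)/\kappa,\qquad f=\hat\beta-Ju,$$
$$z=\begin{pmatrix}A^+w\\Y^TPw/\kappa\end{pmatrix},\qquad W=\begin{pmatrix}\kappa\Sigma-I&-A^+Y\\-(A^+Y)^T&I-Y^TPY/\kappa\end{pmatrix},$$
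$$Q=I+JW,\qquad z'=Q^TJz-Jz/\kappa,\qquad\pi=Wf.$$

Solving the $S$-block of the definition of $u$ gives
$$h_S=z_S+\kappa\Sigma f_S-A^+Yf_N,\qquad y-X\hat\beta=P(w-Yf_N)-\kappa A\Sigma f_S.$$
Therefore
$$u=\beta+z+\pi,\qquad h=Jz+Qf.\tag{6.3}$$
Put $\xi(\rho)=\sqrt{\rho\log(e/\rho)}$.

**Lemma 2.** *(a) Eventually $\|X\|,\|A^+\|,\|W\|\le C$, and all columns satisfy $\|X_j\|^2\le2$.*

*(b) On $S$ and on $N$, the empirical law of $(\beta_i,z_i,z_i')$ converges, weakly and in second moment, to that of $(G,Z,c_SZ')$ and $(0,Z,c_NZ')$ respectively. Here $Z'$ is another independent standard normal variable.*

*(c) Fix $\rho\in(0,1)$ and a deterministic vector $\bar f$. Eventually, for all $x,x'$ that are each a multiple of $\bar f$ plus a $\rho p$-sparse vector,*
$$|x^TWx'|+|x^TQ^TQx'-x^Tx'/\kappa|\le C\xi(\rho)\|x\|\|x'\|.$$

*Proof.* Part (a) is standard for Gaussian matrices.

The law of $(W,z,z')$ is invariant under rotations of $\mathbb R^S$ and of $\mathbb R^N$. It is also unchanged if $w$ is rotated uniformly at random. The Marchenko–Pastur law gives $k^{-1}{\rm tr}\,\Sigma\to\kappa^{-1}$ and $k^{-1}{\rm tr}\,\Sigma^2\to\kappa^{-3}$.

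By concentration of quadratic forms, the normalized Gram matrix of $(z,z')$ on each block converges to a diagonal matrix with first entry $1$. For instance, $k^{-1}\langle z_S,z_S'\rangle\to\kappa^2\kappa^{-3}-\kappa^{-1}=0$. A rotation invariant pair with a convergent Gram matrix has an asymptotically Gaussian empirical law. This proves (b).

For (c), let $M$ be $W$ or $Q^TQ-I/\kappa$. By the same trace limits, both diagonal blocks of $M$ have normalized trace tending to zero. Fix a unit vector $x$. Invariance and concentration on a product of spheres give $|x^TMx|\le a$ outside an event of probability $2e^{-cpa^2}$. Here we condition on the rotation orbit of $M$, on which the norm and the block traces are constant.

By polarization, it suffices to treat quadratic forms on the subspaces spanned by $\bar f$ and $2\rho p$ coordinate vectors. Their unit spheres have $1/4$-nets of total size $e^{Cp\xi(\rho)^2}$. A union bound finishes the proof. $\square$

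### 6.4 Decoupling the coordinates

In this section and the next we assume
$$t\to\infty,\qquad{\rm MSE}=o(t^2),\qquad\tau^2{\rm MSE}\to0.\tag{6.4}$$
In particular $\|f\|^2\le C(p+\|h\|^2)=o(t^2p)$.

Suppose $\hat\beta_i\ne0$. Stationarity gives $u_i=\hat\beta_i+s(\hat\beta_i)$. Setting this coordinate to zero cannot lower the objective, so $\frac12\|X_i\|^2\hat\beta_i^2\ge(1-q)\lambda|\hat\beta_i|^q$. Hence, for a constant $c_0\in(0,1/4)$,
$$\hat\beta_i\ne0\quad\Longrightarrow\quad|u_i|\ge|\hat\beta_i|\ge2c_0t.\tag{6.5}$$
Decreasing $c_0$ slightly, we may assume that $c_0t$ is not an atom of $|G|$.

Let $S_0=\{i\in S:|\beta_i|\le c_0t\}$. By (6.5), $|h_i|\ge|\beta_i|$ on $S_0$. In the original units these coefficients therefore have vanishing second moment, by (6.4). Since $G$ has no atom at zero, $F(c_0t)\to0$.

For a parameter $K\to\infty$, define
$$\bar f_i=-s(\beta_i)\mathbf 1(|\beta_i|>c_0t),\qquad V=\{i:|z_i|+|\pi_i|>c_0t/4\},$$
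$$T=S_0\cup V\cup\{i:|f_i|>t/K\}.$$
Then $|V|\le C\|f\|^2/t^2+e^{-ct^2}p$. Choose a deterministic $\rho\to0$ with
$$\rho\ge F(c_0t)+CK^2\|f\|^2/(t^2p)+e^{-ct^2},$$
so that $|T|+1\le\rho p$. Put $\xi=\xi(\rho)$, $\varsigma=\xi+1/K$ and $\mathcal N=\|f\|+\|\bar f\|$.

**Lemma 3.** *(a) For $i\notin T$, $|\bar f_i|\le2t/K$ and $|f_i-\bar f_i|\le C(\bar f_i/t)^2|h_i|$.*

*(b) $\|\pi_I\|\le C\varsigma\mathcal N$ for every set $I$ with $|I|\le\rho p$. Moreover,*
$$\|h\|^2=\epsilon p+\kappa^{-1}\big(\|f\|^2+2\langle Jz,f\rangle\big)+2\langle z',f\rangle+O(\varsigma\mathcal N^2).\tag{6.6}$$

*(c) For every $j$, $|\hat\beta_j-u_j|\le2t$. If $\big||u_j|-t\big|>C\xi t$, then $\hat\beta_j=\psi_t(u_j)$.*

*Proof.* (a) On $N\setminus T$, both $f_i$ and $\bar f_i$ vanish, by (6.5).

On $S\setminus T$ we have $|u_i-\beta_i|\le|\beta_i|/4$ and $|\hat\beta_i-u_i|\le t/K$. So $|h_i|\le|\beta_i|/2$, and $f_i=-s(\hat\beta_i)$. Apply the mean value theorem, using $|s'(x)|\le Cs(x)^2/t^2$ for $|x|\ge c_0t/2$.

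(b) Write $f=x+r$, where $r=(f-\bar f)\mathbf 1_{T^c}$. Lemma 2(b) gives $\sum\bar f_i^2z_i^2=\|\bar f\|^2$. So (a) and (6.3) yield $\|r\|\le C\mathcal N/K$.

Lemma 2(c) applies to $x$. It gives the bound on $\pi_I$, and also $\|Qf\|^2=\|f\|^2/\kappa+O(\varsigma\mathcal N^2)$. Expanding $\|Jz+Qf\|^2$ gives (6.6).

(c) Let $I=(T\cap S)\cup\{j\}$. Since $\|W_{II}\|\le C\xi$, there is a vector $g$ supported on $I$, with $\|g\|\le1+C\xi$, such that $d=Qg$ agrees on $I$ with the $j$th coordinate vector. Thus $d_j=1$, all other nonzero entries of $d$ lie in $S\setminus T$, and $\|d\|\le C$.

Since $Xd=\kappa A\Sigma g_S+PYg_N$,
$$\|Xd\|^2=\kappa\big(\|g\|^2+g_S^TW_{SS}g_S-g_N^TW_{NN}g_N\big)\le\kappa(1+C\xi).$$

Compare $\hat\beta$ with $\hat\beta+ad$, where $|a|\le t$. If $q>0$, then on $S\setminus T$ we have $|s(\hat\beta_i)|\le t/K$, so $|\hat\beta_i|\ge cKt$. None of these coordinates changes sign. By concavity, their penalties increase by at most the linear terms, which cancel by stationarity. If $q=0$, their penalties cannot increase at all. Global optimality therefore gives
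$$0\le\tfrac12(1+C\xi)a^2-(u_j-\hat\beta_j)a+\chi\big(|\hat\beta_j+a|^q-|\hat\beta_j|^q\big).$$

If $\hat\beta_j=0$, take $a=\pm\gamma$. By (2.1), $|u_j|\le(1+C\xi)t$.

If $0<|\hat\beta_j|\le\gamma$, take $a=-\hat\beta_j$, which gives $|\hat\beta_j|\ge(1-C\xi)\gamma$. On $[(1-C\xi)\gamma,\infty)$ the map $x+s(x)$ has derivative in $[1/3,1]$, and it equals $t$ at $\gamma$. So $\hat\beta_j\neq0$ implies $|u_j|\ge(1-C\xi)t$, and $\hat\beta_j=\psi_t(u_j)$ when also $|u_j|>t$. Both assertions follow. $\square$

### 6.5 Characterizing MSE for large thresholds

Put $b_0=\epsilon F(c_0t)$, $\mathcal E=\|f\|^2/p+b_0$ and $D=D(t)$.

**Lemma 4.** *Assume (6.4).*

*(a) If $\mathcal E\le t^{-30}$, then $\kappa({\rm MSE}-\epsilon)=\Delta(t)+o(D)$.*

*(b) If $D\le2e^{-t^2/L}$ for a fixed $L$, then $\mathcal E\le t^{-30}$.*

*(c) If $\mathcal E>t^{-30}$ and ${\rm MSE}\le1$, then*
$$\kappa({\rm MSE}-\epsilon)\ge\max\{\Delta_*,\ \mathcal E/2-3F(2)\}-o(\mathcal E).$$

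*Proof.* Let $u^0=\beta+z$ and $f^0=\psi_t(u^0)-Ju^0$, so that $\|f^0\|^2=Dp$. For $|b|>c_0t$, restricting to $|Z|\le1$ shows that $\mathbb E\varphi_t(b+Z)^2\ge c\,s(b)^2$. Hence $\mathcal N^2\le C(\|f\|^2+Dp)$.

For $C\xi t\le\alpha\le t/4$, define
$$\mathcal A=\{i:\big||u_i^0|-t\big|\le2\alpha\},\qquad\mathcal V=\{i:|\pi_i|>\alpha\},$$
$$\Lambda_i=\mathbf 1(i\in S,\,|u_i^0|\le t)+\min\{1,(f_i^0/t)^2\}.$$
By Lemma 1(a), $\sum\Lambda_i\le CDp$.

Lemma 3(c) gives $|f_i-f_i^0|\le3t+|\pi_i|$ for all $i$. Outside $\mathcal A\cup\mathcal V$, the points $u_i$ and $u_i^0$ lie on the same branch of $\psi_t$, and $\hat\beta_i=\psi_t(u_i)$. Using (2.2) there, we obtain
$$|f_i-f_i^0|\le Ct\,\mathbf 1_{\mathcal A}(i)+C(t/\alpha)|\pi_i|\mathbf 1_{\mathcal V}(i)+C\alpha\Lambda_i.\tag{6.7}$$

(a) Take $K=t^5$, $\rho=t^{-19}$ and $\alpha=t^{-2}$. Then $\xi\le t^{-9}$, $\varsigma\le2t^{-5}$ and $|\mathcal V|\le C\|f\|^2/\alpha^2\le\rho p$. Lemma 3(b) gives $\|\pi_{\mathcal V}\|\le Ct^{-5}\mathcal N$, and Lemma 1(c) gives $|\mathcal A|\le CDp/t^3$.

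By (6.7), $\|f-f^0\|^2\le C(\|f\|^2+Dp)/t$. Hence $\|f\|^2=(1+o(1))Dp$. Since $\|\pi_{\mathcal V}\|_1\le\|\pi_{\mathcal V}\|^2/\alpha$, (6.7) also gives $\|f-f^0\|_1\le CDp/t^2$.

Let $v$ be $Jz$ or $z'$. The entries of $v$ exceeding $Ct$ in modulus have squared norm at most $e^{-t^2}p\le Dp$. Splitting $v$ at that level gives $\langle v,f-f^0\rangle=o(Dp)$.

By Lemma 2(b), $\langle z',f^0\rangle/p\to0$ and $\langle Jz,f^0\rangle/p\to\epsilon\mathbb E[Z\varphi_t(U)]$. Now (6.6) and (6.1) prove (a).

(b) Let $K\to\infty$ slowly enough that $\rho\to0$. Take $\alpha=\zeta t$, with $\zeta>0$ a small constant. Conditioning on $G$ shows that
$$\mathbb P(|U|\le(1+2\zeta)t)\le F((1+3\zeta)t)+2e^{-\zeta^2t^2/2}\le Ce^{5\zeta^2t^2}\mathbb P(|U|\le t)+2e^{-\zeta^2t^2/2}.$$
By Lemma 1(a), $|\mathcal A|\le e^{-ct^2}p$ if $\zeta$ is small in terms of $L$.

Also $|\mathcal V|\le\rho p$, so $\|\pi_{\mathcal V}\|=o(\mathcal N)$. Thus (6.7) yields $\|f\|^2\le e^{-ct^2}p+o(\|f\|^2)$. Finally, $b_0\le4D$ by Lemma 1(a).

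(c) Here $\mathcal E\le C$. Take $K=t^{1/4}$. We have $|V|\le C\mathcal Ep/t^2$. Outside $V$, the description of $f$ by stationarity gives $|\bar f_i|\le C|f_i|$. Since $|\bar f_i|\le Ct$ everywhere, $\mathcal N^2\le C\mathcal Ep$. Lemma 3(b) then gives $\|\pi_{S_0}\|^2=o(\mathcal Ep)$.

Moreover, $\|\beta_{S_0}\|\le\|h_{S_0}\|\le C\sqrt{\mathcal Ep}$. Write
$$f=\bar f-(\beta+z+\pi)\mathbf 1_{S_0}+r.$$
Then $\|r\|^2\le C\mathcal Ep$. By (6.5), $r$ vanishes on $S_0\setminus V$. The rest of $T$ has at most $CK^2\mathcal Ep/t^2$ elements. Outside $T$, Lemma 3(a) applies. Consequently
$$\|r\|_1\le CK\mathcal Ep/t+C\sum_{i\in S}(\bar f_i/t)^2\big(|z_i|+|(Qf)_i|\big)\le Ct^{-3/4}\mathcal Ep.$$

Let $v$ be $Jz$, $z\mathbf 1_{S_0}$ or $z'$. Splitting $v$ at level $t^{1/4}$ gives $\langle v,r\rangle=o(\mathcal Ep)$. Also $|\langle v_{S_0},\pi_{S_0}\rangle|\le C\sqrt{b_0p}\,\|\pi_{S_0}\|=o(\mathcal Ep)$. By Lemma 2(b), $\langle v,f\rangle/p$ equals $-b_0$, $-b_0$ and $0$ respectively, up to $o(\mathcal E)$. So (6.6) becomes
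$$\kappa({\rm MSE}-\epsilon)=\|f\|^2/p-2b_0+o(\mathcal E).\tag{6.8}$$

On $S_0$ we have $|z_i+f_i+\pi_i|=|h_i|\ge|\beta_i|$. Squaring and summing gives
$$\|f\|^2/p\ge\epsilon\mathbb E[1+G^2;|G|\le c_0t]-o(\mathcal E)\ge5(b_0-F(2))-o(\mathcal E).\tag{6.9}$$
Together, (6.8) and (6.9) give the bound $\mathcal E/2-3F(2)-o(\mathcal E)$. They also give
$$\kappa({\rm MSE}-\epsilon)\ge\epsilon\mathbb E[G^2-1;|G|\le c_0t]-o(\mathcal E).$$

It remains to compare the right side with $\Delta_*\le\Delta(\sqrt t)$. For $|b|>c_0t$, splitting at $|Z|=|b|/2$ gives
$$\mathbb E\varphi_{\sqrt t}(b+Z)^2\le o(s(b)^2)+e^{-ct^2}.$$
Hence $D(\sqrt t)\le C\mathcal E$, and $\Delta^-(\sqrt t)\le\epsilon\mathbb E[G^2-1;|G|\le c_0t]+o(\mathcal E)$. Lemma 1(b), at threshold $\sqrt t$ with $a=t^{1/4}$, finishes the proof. $\square$

### 6.6 Ruling out bounded thresholds

**Lemma 5.** *If $t$ stays bounded, then ${\rm MSE}\ge\epsilon+c$ for some $c>0$.*

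*Proof.* We may assume $\|h\|^2\le p$. Since $|G|\to\infty$ in probability, the inequality $\big||b+x|^q-|b|^q\big|\le\min\{|x|^q,|b|^{q-1}|x|\}$ shows that
$$\sup_{\|d\|^2\le Cp}\Big|\|\beta_S+d\|_q^q-\|\beta_S\|_q^q\Big|=o(p).$$

For $x\in\mathbb R^N$ let $H(x)=\frac12\|P(w-Yx)\|^2+\lambda\|x\|_q^q$, and let $H_*=\min_{\|x\|^2\le p}H(x)$. Comparing $\hat\beta$ with the vectors $(\beta_S+A^+(w-Yx),\,x)$ gives
$$H(h_N)\le H_*+o(\lambda p),\qquad\|h_S-z_S+A^+Yh_N\|^2=o(p).\tag{6.10}$$

Take $x=c_1z_N\mathbf 1(|z_N|>C_1)$, with $c_1$ small and then $C_1$ large. This gives $H_*\le H(0)-cp$. On the other hand,
$$H(x)\ge H(0)-\kappa\langle z_N,x\rangle\quad\text{for every }x.\tag{6.11}$$
So $\|h_N\|^2\ge cp$. It remains to prove $\|h_S\|^2\ge(\epsilon-o(1))p$.

*The case $q>0$.* First, $H_*\ge c\lambda p$. Indeed, if $\|x\|_q^q\le\zeta p$ and $\|x\|^2\le p$, then $\|x\|_1\le\zeta^{1/(2-q)}p$. For small $\zeta$, (6.11) then gives $H(x)\ge H(0)/2\ge cp$.

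Condition on $A$, and let $\omega$ be the unit vector along $(A^+)^Tz_S$. It is orthogonal to the range of $P$. We add one row to the problem:
$$\mathcal H(a)=\min_{\|x\|^2\le p}\ H(x)+\tfrac12\big(a\sqrt p-\omega^TYx\big)^2 .$$
This is a penalized regression with Gaussian design $(P+\omega\omega^T)Y$ and response $Pw+a\sqrt p\,\omega$. By rotation invariance, its value has the same law as with response $\varrho Pw$, where $\varrho^2=1+a^2p/\|Pw\|^2$. Substituting $x=\varrho x'$ shows that the latter value is at least $\varrho^qH_*$.

Both $\sqrt{\mathcal H(a)}$ and $\sqrt{H_*}$ are $C$-Lipschitz in the standard Gaussian matrix $\sqrt nY$. The first is also $\sqrt p$-Lipschitz in $a$. By Gaussian concentration, $\mathcal H(a)\ge\varrho^qH_*$ uniformly for bounded $a$, up to an omitted error.

At $\hat a=\omega^TYh_N/\sqrt p$ we have $\mathcal H(\hat a)\le H(h_N)$. So (6.10) gives $(\varrho^q-1)c\lambda p\le o(\lambda p)$, which forces $\hat a=o(1)$. Thus $\langle z_S,A^+Yh_N\rangle=o(p)$. By (6.10), $\|h_S\|^2\ge\|z_S\|^2-o(p)$, as required.

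*The case $q=0$.* The set $S_-=\{i\in S:\hat\beta_i=0\}$ satisfies $\|\beta_{S_-}\|^2\le p$, and hence $|S_-|=o(p)$. Fix a deterministic set $I\subset S$ with these two properties. Put $A_I=X_{S\setminus I}$, $P_I={\rm Id}-A_IA_I^+$ and $w_I=w+X_I\beta_I$.

If $S_-=I$, then $h_N$ equals the minimizer $x_I$ of $\frac12\|P_I(w_I-Yx)\|^2+\lambda\|x\|_0$ chosen by the tie-breaking rule. In that case $h_{S\setminus I}=A_I^+(w_I-Yx_I)$.

Given $(A_I,w_I,P_IY)$, the vector $x_I$ is fixed and $A_I^+Yx_I$ is centered Gaussian. Also $w_I$ is independent of $A_I$, so $\|A_I^+w_I\|^2/p$ concentrates exponentially around a value that is at least $\epsilon-o(1)$. For each $\zeta>0$, the event
$$\|x_I\|^2\le p,\qquad\|A_I^+(w_I-Yx_I)\|^2<(\epsilon-\zeta)p$$
therefore has probability at most $e^{-c(\zeta)p}$. A union bound over the $e^{o(p)}$ sets $I$ completes the proof. $\square$

### 6.7 Deriving the expansion of ${\rm AMSE}^*$

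*Lower bound.* Take any sequence of tunings. We may assume ${\rm MSE}\le1$ and, by Lemma 5, that $t\to\infty$. Lemmas 4(a), 4(c) and 1(a) give
$$\kappa({\rm MSE}-\epsilon)\ge\max\{\Delta_*,\ E/2-3F(2)\}-o(E),$$
where $E$ is $D$ or $\mathcal E$. If $E\le20\mathcal R$, this is at least $\Delta_*-o(\mathcal R)$. Otherwise it is at least $2\mathcal R\ge\Delta_*$.

*Upper bound.* The following lemma is stated in the original units and proved in Appendix A.

**Lemma 6.** *Let $\delta>M_q$, $\lambda=\kappa a_q\theta^{2-q}$ and $\nu=\|\hat\beta-\beta\|/\sqrt p$. If $\theta\to0$ and $\sigma_w/\theta\to0$, then $\nu=o(\theta)$. If $q=0$ and $F$ vanishes near zero, then $\nu=O(\sigma_w)$ for every sufficiently small fixed $\theta$.*

Take $t$ from Lemma 1(d). Suppose that $q>0$, or that $F$ is positive. Then $D(t)\to0$ forces $\theta=\tau t\to0$, since a fixed threshold in the original units has nonzero bias. Lemma 6 now gives (6.4). Parts (b) and (a) of Lemma 4 give
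$$\kappa({\rm MSE}-\epsilon)\le\Delta_*+CL^{-1/2}\mathcal R+o(\mathcal R).$$
Letting $L\to\infty$ proves (3.1).

Finally, let $q=0$ and let $F$ vanish near zero. For a small fixed $\theta$ we have $D(t)\le e^{-ct^2}$. Lemmas 6 and 4 then give ${\rm MSE}-\epsilon\le C\sqrt D\le e^{-c/\tau^2}$.

For the lower bound, $F(2)=0$, so $\mathcal R=\Delta_*\ge D(t_*)/2\ge e^{-t_*^2}/2$. Also $t_*\le C/\tau$, because $D(t_*)\to0$. The lower bound proved above completes the proof. $\square$

## Appendix A. Proofs of Lemma 6 and Theorem 3.2

We return to the original units.

### A.1 Preliminaries

**Lemma 7.** *Let $\delta_1<\min\{\delta,1\}$. There is $c\in(0,1)$ such that eventually the following holds. If $\|Xh\|\le c\|h\|$, then both $h$ and $\beta+h$ have at least $\delta_1p$ entries of modulus at least $c\|h\|/\sqrt p$.*

*Proof.* Consider the subspaces spanned by $\beta$ and at most $\delta_1p$ coordinate vectors. Their unit spheres have $a$-nets of total size at most $2^p(3/a)^{\delta_1p+1}$. For a fixed unit vector $x$, $\mathbb P(\|Xx\|\le Ca)\le(C'a)^n$. Taking $a$ small, we get $\|Xx\|\ge a\|x\|$ on all these subspaces, eventually.

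If the conclusion fails, then $h$ is within $c\|h\|$ of one of them. So $\|Xh\|\ge(a(1-c)-Cc)\|h\|$, a contradiction for small $c$. $\square$

**Lemma 8.** *Let $0<q<1$ and $\delta_0<\delta_1$, and let $X_0$ have at most $\delta_0p$ rows. Suppose that $\|b\|_q^q\le Cp$ and that $b$ has at least $\delta_1p$ entries of modulus at least $c_1>0$. Then some $x\in\ker X_0$ satisfies $\|b+x\|_q^q\le\|b\|_q^q-c_2p$, where $c_2>0$ depends only on these constants.*

*Proof.* There is a set $I$ of at least $(\delta_0+\delta_1)p/2$ indices on which $c_1\le|b_i|\le C'$. Take a vertex $x$ of the polytope
$$\{x\in\ker X_0:\ {\rm supp}(x)\subset I,\ \|x\|_\infty\le c_1/2\}.$$
At least $(\delta_1-\delta_0)p/2$ of its entries equal $\pm c_1/2$. By strict concavity, the average of $\|b+x\|_q^q$ and $\|b-x\|_q^q$ is at most $\|b\|_q^q-c_2p$. $\square$

Applying Lemma 8 to $b=\beta$ shows that $M_q\ge\epsilon$.

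**Lemma 9.** *Let $0<q<1$, $\delta>M_q$ and $r>0$. There is $\zeta>0$ such that, eventually, $\|Xh\|\ge\zeta\|h\|$ whenever $\|h\|\ge r\sqrt p$ and $\|\beta+h\|_q^q\le\|\beta\|_q^q+\zeta p$.*

*Proof.* This is clear if $\delta>1$. Otherwise choose $M_q<\delta_0<\delta_1<\delta$, and let $X_0$ consist of the first $\lfloor\delta_0p\rfloor$ rows of $X$.

Suppose such an $h$ has $\|Xh\|\le2\zeta\|h\|$. By Lemma 7, $\beta+h$ has $\delta_1p$ entries of modulus at least $c\|h\|/\sqrt p\ge cr$. In particular $\|h\|\le C\sqrt p$.

Take $x$ from Lemma 8 with $b=\beta+h$. The vector $h'=h+x-X_0^+X_0h$ lies in $\ker X_0$, and
$$\|\beta+h'\|_q^q\le\|\beta\|_q^q-(c_2-\zeta-C\zeta^q)p .$$
For small $\zeta$, this event has probability tending to zero, because $\Gamma_q(\delta_0)=0$.

So the infimum of $\|Xh\|/\|h\|$ over the set in question exceeds $2\zeta$ with probability tending to one. This infimum is $1$-Lipschitz in $X$. Gaussian concentration and the Borel–Cantelli lemma finish the proof. $\square$

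We need one more bound. Let $F_p(x)$ be the fraction of indices with $0<|\beta_i|\le x$, and let $\nu=\|h\|/\sqrt p$. Splitting $S$ at $|\beta_i|=K\nu$ gives, for every $K>0$,
$$\|\beta\|_q^q-\|(\beta+h)_S\|_q^q\le\nu^q\big(K^qF_p(K\nu)+K^{q-1}\big)p.\tag{A.1}$$

### A.2 Proof of Lemma 6

Comparing $\hat\beta$ with $\beta$ gives
$$\tfrac12\|w-Xh\|^2+\lambda\|\hat\beta\|_q^q\le\tfrac12\|w\|^2+\lambda\|\beta\|_q^q.\tag{A.2}$$
Hence $\|\hat\beta\|_q^q\le\|\beta\|_q^q+o(p)$ and $\|Xh\|^2\le C(\sigma_w^2+\lambda)p$.

Fix $\delta_1\in(\epsilon,\min\{\delta,1\})$. For $q>0$, Lemma 9 gives $\nu\to0$. For $q=0$, we have $\|\hat\beta\|_0<\delta_1p$, so Lemma 7 gives $\|Xh\|\ge c\|h\|$, and again $\nu\to0$.

Now (A.1) and (A.2) yield
$$\tfrac12\|w-Xh\|^2+\lambda\|h_N\|_q^q\le C\sigma_w^2p+o(\lambda\nu^q)p.$$
By Lemma 7, either $\|Xh\|\ge c\|h\|$ or $\|h_N\|_q^q\ge c\nu^qp$. In the first case $\nu^2\le C\sigma_w^2+o(\theta^{2-q}\nu^q)$. In the second case $(\nu/\theta)^q\le C\sigma_w^2/\theta^2$. Either way, $\nu=o(\theta)$.

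Finally, let $q=0$ and $F(\mu)=0$ for some $\mu>0$. We still have $\|Xh\|\ge c\|h\|$. At most $\nu^2p/\mu^2$ nonzero coefficients are estimated as zero. So (A.2) gives $\nu^2\le C\sigma_w^2+C\lambda\nu^2/\mu^2$, which suffices for small $\theta$. $\square$

### A.3 Proof of Theorem 3.2

(i) For $q=0$, a minimizer has at most $n$ nonzero entries. It therefore misses a positive fraction of the support.

For $q>0$, we have $\Gamma_q(\delta')>0$ for some $\delta'>\delta$. With positive probability, for infinitely many $p$, some $x\in\ker X$ then has $\|\beta+x\|_q^q\le\|\beta\|_q^q-cp$. Since $\hat\beta+x$ has the same residual as $\hat\beta$,
$$\|\beta\|_q^q-\|h\|_q^q\le\|\hat\beta\|_q^q\le\|\hat\beta+x\|_q^q\le\|\beta\|_q^q-cp+\|h\|_q^q.$$
By Hölder's inequality, $\|h\|^2/p\ge(c/2)^{2/q}$.

(ii) Only the limit remains to be proved. Fix $\epsilon<\delta_1<\delta<1$, and let $h\in\ker X$. By Lemma 7, $\|h_N\|_q^q\ge c'\nu^qp$, with $c'$ independent of $q\le1/2$.

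By (A.1), there is $r>0$, also independent of $q\le1/2$, such that $\nu\le r$ implies $\|\beta+h\|_q^q\ge\|\beta\|_q^q$. If $\nu>r$, then $\|\beta+h\|_q^q\ge\delta_1(cr)^qp$, which exceeds $\|\beta\|_q^q$ for small $q$. Hence $\Gamma_q(\delta)=0$ for small $q$.

(iii) We use Theorem 1.1 of [18], in the following form. If $d<d'$ and $d\ge\log(ed'/d)$, then the kernel of every $d\times d'$ matrix contains some $x\ne0$ with
$$\|x\|_q^q\le C_q\big(d/\log(ed'/d)\big)^{1-q/2}\|x\|^q.$$

Let $x_0>0$ be a continuity point of $F$, and let $S'=\{i:|\beta_i|>x_0\}$. Put $d=n-|S'|$, so that $d/p\to g:=\delta-\epsilon+\epsilon F(x_0)$. Assume $0<g<1-\epsilon$.

Let $P'$ be the projection onto the orthogonal complement of the range of $X_{S'}$. Choose $x\in\ker(P'Y)$ as above, as a function of $P'Y$, normalized by $\|x\|^2=a^2d$. Define $h_N=x$, $h_{S'}=-X_{S'}^+Yx$, and $h=0$ elsewhere. Then $Xh=0$.

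The vector $h_{S'}$ is rotation invariant. Given $(X_{S'},P'Y)$, it is Gaussian with covariance $\|x\|^2(X_{S'}^TX_{S'})^{-1}/n$. Its empirical law thus tends to $N(0,a^2)$, independently of $\beta$.

For small $v$ we have $1-\mathbb E|1+vZ|^q\ge cv^2$. Taking $a$ to be a small constant multiple of $x_0$, we obtain
$$\Gamma_q(\delta)\ge x_0^q\Big[c\big(F(2x_0)-F(x_0)\big)-Cg\log^{q/2-1}\big(e(1-\epsilon)/g\big)\Big].$$

If $F$ vanishes near zero, choose $x_0$ with $F(x_0)=0<F(2x_0)$. The bound is then positive for $\delta$ slightly above $\epsilon$.

Otherwise, $F(x)=O(x^\ell)$ provides arbitrarily small $x_0$ with $F(2x_0)\ge2^{\ell/2}F(x_0)>0$. Take $\delta=\epsilon+\epsilon F(x_0)$. Since the logarithmic factor tends to zero, the bound is positive for small $x_0$. In both cases $M_q>\epsilon$.

(iv) For $\delta<1$, a uniformly chosen vector of $\ker X$ with norm $a\sqrt p$ is uniformly distributed on the sphere. Hence $\Gamma_q(\delta)\ge\mathbb E|B|^q-\mathbb E|B+aZ|^q>0$. For $|G|=1$, choose $a$ with $\mathbb E|1+aZ|^q<1$, and then take $\epsilon$ close to $1$. $\square$

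## Appendix B. Proof of Corollary 1

Let $\mathcal B(\theta)=\mathbb E\varphi_\theta(G)^2$. Note that $|\varphi_\theta(b)|\sim qa_q\theta^{2-q}|b|^{q-1}$ as $|b|/\theta\to\infty$. Dominated convergence and integration by parts give, as $\theta\to0$,

- in case (i), $\mathcal B(\theta)\sim q^2a_q^2\,\mathbb E|G|^{2q-2}\,\theta^{4-2q}$;
- in case (ii), $\mathcal B(\theta)\sim c_G\ell\,\theta^{2+\ell}\int_0^\infty\varphi_1(x)^2x^{\ell-1}dx$;
- in case (iii), $\mathcal B(\theta)\sim q^2a_q^2(2-2q)c_G\,\theta^{4-2q}\log(1/\theta)$.

Set $\ell=2-2q$ in cases (i) and (iii). In all three cases,
$$F(4\theta)=O(\mathcal B(\theta)/\theta^2),\qquad\mathbb P\big(\big||G|-\theta\big|\le\zeta\theta\big)\le(C\zeta+o(1))\,\mathcal B(\theta)/\theta^2.\tag{B.1}$$

As in Section 6.7, the optimal threshold $\theta=\tau t$ satisfies $t\to\infty$ and $\theta\to0$. For such thresholds, put $r(b)=\mathbb E(\psi_\theta(b+\tau Z)-b)^2-\tau^2$.

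For $|b|\le4\theta$, the difference $r(b)-\varphi_\theta(b)^2$ is $O(\theta^2)$. It is $o(\theta^2)$ uniformly outside the window in (B.1).

For $|b|>4\theta$, apply (2.2) on the event $|\tau Z|\le|b|/2$. This gives $r(b)=(1+o(1))\varphi_\theta(b)^2+O(\tau^2e^{-t^2})$.

By (B.1), the scalar excess risk at threshold $\theta$ is therefore
$$(1+o(1))\big[\epsilon\mathcal B(\theta)+(1-\epsilon)\tau^2\mathbb E\psi_t(Z)^2\big].$$
The first term in brackets increases with $t$ and the second decreases. At $t=x\sqrt{2\ell\log(1/\tau)}$, the first is $(1+o(1))\epsilon x^{2+\ell}\mathcal B_*=\tau^{2+\ell+o(1)}$, and the second is $\tau^{2+x^2\ell+o(1)}$.

Considering $x<1$ and $x>1$ shows that $\Delta_q(\tau)\sim\epsilon\mathcal B_*$. By (B.1), $\tau^2F(2\tau)=o(\mathcal B_*)$. Theorem 3.1 now gives the claim. $\square$

## Appendix C. Proof of Theorem 3.3

Let $R(\chi,\sigma)=\mathbb E(\eta_q(B/\sigma+Z;\chi)-B/\sigma)^2$ and $R_*(\sigma)=\min_\chi R(\chi,\sigma)$. Corollary 1 of [1] states that, for $1\le q\le2$,
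$${\rm AMSE}^*=\bar\sigma^2R_*(\bar\sigma),\qquad\text{where}\quad\bar\sigma^2=\sigma_w^2+\bar\sigma^2R_*(\bar\sigma)/\delta.$$
Since $R_*\le m<\delta$, we have $\bar\sigma\le\tau$. Rearranging,
$${\rm AMSE}^*-m\tau^2=\frac{\bar\sigma^2}{\kappa}\big(R_*(\bar\sigma)-m\big),\qquad\frac{\tau^2}{\bar\sigma^2}=1+\frac{m-R_*(\bar\sigma)}{\delta-m}.\tag{C.1}$$

(i) Let $\omega(u)=u-\eta_q(u;\chi)=q\chi\,{\rm sign}(u)|\eta_q(u;\chi)|^{q-1}$. Then
$$R-1=\mathbb E\,\omega(B/\sigma+Z)^2-2\,\mathbb E[Z\omega(B/\sigma+Z)].$$
A minimizer has $R\le1$, and so $\mathbb E\omega^2\le4$. By Fatou's lemma, this forces $\chi\to0$ as $\sigma\to0$.

The ratio $|\omega(b+z)-\omega(b)|/\chi$ is at most $2q|z|^{q-1}$. It tends to zero as $|b|\to\infty$, uniformly in $\chi\le1$. By dominated convergence, $\mathbb E[Z\omega(G/\sigma+Z)]=o(\chi)$, with no condition on $F$.

Dominated convergence in the remaining terms gives, as $\chi,\sigma\to0$,
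$$R-1=(1+o(1))\,\epsilon q^2\mathbb E|G|^{2q-2}\chi^2\sigma^{2-2q}-(2+o(1))(1-\epsilon)q\,\mathbb E|Z|^q\,\chi.$$
Minimizing over $\chi$ and using (C.1) proves (i).

(ii) The risk of soft thresholding at mean $a>0$ has derivative $2a\mathbb P(|a+Z|\le\chi)$, and it tends to $1+\chi^2$ as $a\to\infty$. Hence $R(\chi,\sigma)=m(\chi)-\epsilon I(\chi,\sigma)$. Here $m(\chi)$ is the function whose minimum is $M_1$, and
$$I(\chi,\sigma)=\mathbb E\,k(G/\sigma,\chi),\qquad k(a,\chi)=\int_{|a|}^\infty2u\,\mathbb P(|u+Z|\le\chi)\,du.$$

Let $\chi_*$ minimize $R(\cdot,\bar\sigma)$, and put $I_*=I(\chi_*,\bar\sigma)$. By Lemma 3 of [1], $\chi_*\to\chi_0>0$. So $I_*\to0$. Since $m''\ge2\epsilon$, optimality of $\chi_*$ gives
$$\epsilon(\chi_*-\chi_0)^2\le m(\chi_*)-M_1\le\epsilon\big(I_*-I(\chi_0,\bar\sigma)\big).\tag{C.2}$$
Thus $\chi_*-\chi_0=O(\sqrt{I_*})$. By (C.1), $\tau/\bar\sigma=1+O(I_*)$.

For $\chi$ near $\chi_0$, Gaussian tail estimates give $k\le Ce^{-a^2/3}$ and
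$$|\partial_a\log k|+|\partial_\chi\log k|\le C(1+|a|).$$
Splitting the expectation at $|G|/\bar\sigma=\log(1/I_*)$ shows that both $I(\chi_0,\bar\sigma)$ and $I(\chi_0,\tau)$ equal $(1+o(1))I_*$.

By (C.2), $R_*(\bar\sigma)-M_1=-(1+o(1))\,\epsilon I(\chi_0,\tau)$. Fubini's theorem and (C.1) finish the proof. $\square$
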